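# Compactness and the finer singular limit of the Kobayashi–Warren–Carter energy in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Okamoto and Uesaka proved compactness and Γ-convergence of the single-well Modica–Mortola and Kobayashi–Warren–Carter energies under graph convergence in dimension one. The known extension to higher dimensions uses sliced graph convergence, assumes that the limit is rectifiable, and has no compactness theorem. We prove compactness and compute the full Γ-limit in every dimension when the graphs converge as measures. In dimension one this refines the original theorem. We also show that sliced graph compactness fails for bounded-energy sequences, but holds for almost minimizers under a uniqueness condition satisfied by the standard model. Finally, rectifiability of sliced limits is automatic if almost every direction is used, but not if only countably many are used.

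## 1. Introduction and results

Throughout, $\Omega\subset\mathbb R^N$ is a bounded Lipschitz domain and $\mathcal H=\mathcal H^{N-1}$. *Rectifiable* means Borel and countably $\mathcal H^{N-1}$-rectifiable (countable if $N=1$). We write $\langle a,b\rangle$ for the open interval with endpoints $a,b$ in either order.

The functions $F,\alpha:\mathbb R\to[0,\infty)$ are continuous and satisfy
$$F^{-1}(0)=\{1\},\qquad \liminf_{|t|\to\infty}F(t)>0,\qquad \alpha(1)>0 .$$
Put $G(t)=|\int_1^t\sqrt F|$, which grows at least linearly at infinity. The *model case* is $F=(t-1)^2$, $\alpha=\sigma t^2$. The energies are
$$M_\varepsilon(v)=\int_\Omega\frac\varepsilon2|\nabla v|^2+\frac{F(v)}{2\varepsilon}\,dx,\qquad E_\varepsilon(u,v)=\int_\Omega\alpha(v)\,d|Du|+M_\varepsilon(v).$$
Here $v\in H^1(\Omega)$ is identified with its precise representative, which is defined $\mathcal H$-a.e.

The function $u$ ranges over the class $\mathcal G\supset BV$ of those $u\in L^1(\Omega;\mathbb R^m)$ whose truncations $u^n=u/\max\{1,|u|/n\}$ all lie in $BV$. For $w\in BV$, let $r_w=|w^+-w^-|$ on the jump set and $r_w=0$ elsewhere. For $u\in\mathcal G$, put
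$$|Du|=\sup_n|Du^n|,\qquad r_u=\sup_n r_{u^n},\qquad J_u=\{r_u>0\}.$$
Both suprema are increasing limits. We use the convention $0\cdot\infty=0$.

### 1.1 Previous results

Let $\mathcal A_0$ be the class of Borel maps $\Xi(x)=[\xi^-(x),\xi^+(x)]\ni1$ on $\Omega$ that equal $\{1\}$ outside a rectifiable set. Maps that agree $\mathcal H$-a.e. are identified. Put
$$E_0(u,\Xi)=\int_\Omega\min_{\Xi(x)}\alpha\;d|Du|+2\int_\Omega\big(G(\xi^-)+G(\xi^+)\big)\,d\mathcal H .$$

For $N=m=1$ and $\alpha=\sigma t^2$, Giga, Okamoto and Uesaka [GOU, Theorems 2.1–2.3] proved that $E_\varepsilon$ Γ-converges to $E_0$ plus a boundary term, under Hausdorff convergence of the graphs of $v$. They treated $M_\varepsilon(v)+b\,v(a)^2$ in the same way, and proved compactness when $F$ grows at least quadratically. (A missing positive part in their formula is corrected in [GOSU].)

The best result for $N\ge2$ is due to Giga, Okamoto, Sakakibara and Uesaka [GOSU]. For $\nu\in S^{N-1}$, let $\pi_\nu$ be the projection onto $\nu^\perp$. For $y\in\nu^\perp$, write $\Omega_y=\{s:y+s\nu\in\Omega\}$ and $f_y(s)=f(y+s\nu)$. Set
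$$d_\nu(\Xi,\Xi')=\int_{\pi_\nu\Omega}\min\{1,d_H(\operatorname{graph}\Xi_y,\operatorname{graph}\Xi'_y)\}\,dy ,$$
where $d_H$ is the Hausdorff distance. The arguments are Borel maps with nonempty compact values, almost all of whose slices have bounded graphs that are closed in $\Omega_y\times\mathbb R$. *Sliced graph convergence* is convergence in $d_\nu$ for all $\nu$ in a fixed countable dense set of directions.

In [GOSU] the liminf and limsup inequalities with limit $E_0$ are proved for this convergence, **assuming that the limit belongs to $\mathcal A_0$**. The authors leave open both compactness and the question of which limits bounded-energy sequences can have [GOSU, §1 and Remark 4(i)]. The lack of compactness is noted again in [GKOS, §1].

The Γ-limit in $L^1\times L^1$, which retains no information about $v$, was found under somewhat different hypotheses by Alicandro, Braides and Shah [ABS]. See [AF] for vector-valued $u$.

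### 1.2 Graphs as measures

Let $X=\overline\Omega\times(\mathbb R\setminus\{1\})$. Convergence of nonnegative Radon measures on $X$ means convergence against $C_c(X)$; this topology is metrizable. Define $\mu_v$ by
$$\int\varphi\,d\mu_v=\int_\Omega\varphi(x,v(x))\,|\nabla v|\,dx .$$
If $v_j\to1$ in measure, convergence of $\mu_{v_j}$ is equivalent to convergence on $X$ of the area measures of the graphs, because $0\le\sqrt{1+p^2}-p\le1$ for $p\ge0$.

Put $M(\mu)=\int\sqrt{F(t)}\,d\mu$, and suppose $M(\mu)<\infty$. Then (§2)
$$\mu=\mathcal H\llcorner\Sigma\otimes\mu_x+\mu^\perp .\tag{1}$$
Here $\Sigma\subset\Omega$ is rectifiable, and the projection of $\sqrt F\mu^\perp$ to $\overline\Omega$ is singular with respect to $\mathcal H\llcorner R$ for every rectifiable $R\subset\Omega$. Set $\mu_x=0$ for $x\notin\Sigma$.

For $0<\omega<1$, let $\Xi_\omega(x)=[\xi^-_\omega(x),\xi^+_\omega(x)]$ be the largest interval containing $1$ such that
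$$\mu_x\ge2\omega\,dt\ \text{ on }(\xi_\omega^-,1),\qquad \mu_x\ge2(1-\omega)\,dt\ \text{ on }(1,\xi_\omega^+).$$
Define the effective weight
$$a_\mu(x)=\int_0^1\min_{\Xi_\omega(x)}\alpha\;d\omega .$$

For $N\ge2$, every $\mu$ with $M(\mu)<\infty$ is called *admissible*. For $N=1$ we require in addition that $\mu=\sum_i\delta_{x_i}\otimes\mu_i$ with distinct $x_i\in\overline\Omega$, where $\{1\}\cup\operatorname{spt}\mu_i$ is a compact interval on which $\mu_i\ge2\,dt$. If $x_i\in\partial\Omega$, the factor $2$ may be replaced by $1$ on one of the two sides of $t=1$.

For $u\in\mathcal G$ and admissible $\mu$, define
$$\mathcal E(u,\mu)=\int_\Omega a_\mu\,d|Du|+M(\mu),$$
and let $\mathcal E=\infty$ otherwise.

**Theorem 1.** *Let $N,m\ge1$ and $\varepsilon_j\to0$.*

1. *(Compactness.) If $\sup_j M_{\varepsilon_j}(v_j)<\infty$, a subsequence of $\mu_{v_j}$ converges to an admissible measure. If $\sup_jE_{\varepsilon_j}(u_j,v_j)<\infty$ and $(u_j)$ is uniformly integrable, a subsequence of $u_j$ converges in $L^1$ to an element of $\mathcal G$.*
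2. *(Lower bound.) If $u_j\to u$ in $L^1$ and $\mu_{v_j}\to\mu$, then $\mathcal E(u,\mu)\le\liminf E_{\varepsilon_j}(u_j,v_j)$.*
3. *(Recovery.) If $\mathcal E(u,\mu)<\infty$, there are $u_\varepsilon\to u$ in $L^1$ and Lipschitz $v_\varepsilon$ with $\mu_{v_\varepsilon}\to\mu$ and $E_\varepsilon(u_\varepsilon,v_\varepsilon)\to\mathcal E(u,\mu)$. If $u\in BV$, one can take $u_\varepsilon=u$.*
4. *(Pinning.) Let $\kappa\ll\mathcal H\llcorner J$ be a finite measure, with $J\subset\Omega$ rectifiable. Then $M_\varepsilon(v)+\int\alpha(v)\,d\kappa$ Γ-converges in the same sense to $M(\mu)+\int a_\mu\,d\kappa$ for admissible $\mu$, and to $\infty$ otherwise.*
5. *If $N=1$, $\sup_jM_{\varepsilon_j}(v_j)<\infty$ and $\mu_{v_j}\to\mu$, then the graphs of $v_j$ converge in Hausdorff distance to $(\overline\Omega\times\{1\})\cup\operatorname{spt}\mu$.*

By part 5, for $N=1$ the measure $\mu$ determines the limit graph and also records multiplicities. Minimizing over admissible measures with a given graph returns the formulas of [GOU], including the boundary term. No quadratic growth of $F$ is needed.

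For $\Xi\in\mathcal A_0$, let $\mu_\Xi=\mathcal H\otimes(2\,dt\llcorner\Xi(x))$. We show in §2 that
$$\mu^{\rm def}:=\mu-\int_0^1\mu_{\Xi_\omega}\,d\omega\ge0,\qquad \int a_\mu\,d|Du|+M(\mu)=\int_0^1E_0(u,\Xi_\omega)\,d\omega+M(\mu^{\rm def}).\tag{2}$$
Thus every limit is an average of rectifiable set-valued functions plus a defect measure. Moreover $\mathcal E(u,\mu_\Xi)=E_0(u,\Xi)$.

Under convexity one can keep both the space $\mathcal A_0$ and the energy $E_0$. Call $[\int_0^1\xi^-_\omega d\omega,\int_0^1\xi^+_\omega d\omega]$ the *mean* of $\mu$. For a sequence with $\sup_j M_{\varepsilon_j}(v_j)<\infty$, write $v_j\rightsquigarrow\Xi$ if every cluster point of $\mu_{v_j}$ has mean $\Xi$.

**Corollary 2.** *Let $\alpha$ and $G$ be convex, as in the model case. Every bounded-energy sequence has a subsequence with $v_j\rightsquigarrow\Xi\in\mathcal A_0$. Moreover, $E_\varepsilon$ Γ-converges to $E_0$ with respect to $L^1$ convergence of $u$ and $\rightsquigarrow$ convergence of $v$.*

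### 1.3 Sliced graph convergence

For $r\in[0,\infty]$ and $u\in\mathcal G$, put
$$k(r)=\min_{\xi\in\mathbb R}\{r\alpha(\xi)+2G(\xi)\},\qquad T(u)=\alpha(1)|Du|(\Omega\setminus J_u)+\int_{J_u}k(r_u)\,d\mathcal H .$$
We will use the following condition.

**(U)** Whenever $k(r)<\infty$, the minimizer $\xi(r)$ is unique.

Under (U), and if $T(u)<\infty$, let $\Xi_u(x)$ be the closed interval with endpoints $1$ and $\xi(r_u(x))$. In the model case (U) holds and $\Xi_u=[(1+\sigma r_u)^{-1},1]$.

**Theorem 3.** *Let $\varepsilon_j\to0$.*

*(a) Assume (U) and $m=1$. If $u_j\to u$ in $L^1$ and $E_{\varepsilon_j}(u_j,v_j)\to T(u)<\infty$, then $\mu_{v_j}\to\mu_{\Xi_u}$, and $d_\nu(v_j,\Xi_u)\to0$ for every $\nu\in S^{N-1}$.*

*(b) Let $g\in L^2$ and $\Lambda>0$. Suppose $(u_j,v_j)$ minimizes $E_{\varepsilon_j}+\Lambda\|u-g\|_2^2$ up to an error tending to zero. Along a subsequence, $u_j\to u$ in $L^2$ and $\mu_{v_j}\to\mu$, where $\mu^{\rm def}=0$ and $(u,\Xi_\omega)$ minimizes $E_0+\Lambda\|\cdot-g\|_2^2$ for a.e. $\omega$. If (U) holds and $m=1$, the conclusions of (a) hold.*

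The last theorem shows that the changes of topology and of limit space in Theorem 1 cannot be avoided in general. It also settles the rectifiability question.

**Theorem 4.** *Let $N\ge2$.*

*(a) There are $\varepsilon_j\to0$ and $v_j$ with $\sup_jM_{\varepsilon_j}(v_j)<\infty$ such that no subsequence is $d_\nu$-Cauchy for any $\nu$ with $\nu_N\ne0$.*

*(b) If $F=(t-1)^2$ and $\alpha=(1-(t-1)^4)_+$, this sequence can be chosen so that no $\Xi\in\mathcal A_0$ satisfies $E_0(u,\Xi)\le\limsup_jE_{\varepsilon_j}(u,v_j)$ for all $u\in BV$. So no notion of convergence gives both compactness in $\mathcal A_0$ and the lower bound $E_0$.*

*(c) For every $\nu_0$ there is a bounded-energy family that converges in every $d_\nu$ to a map $\Xi$ with $d_{\nu_0}(\Xi,\Xi')>0$ for all $\Xi'\in\mathcal A_0$.*

*(d) Suppose $\varepsilon_j\to0$, $\sup_jM_{\varepsilon_j}(v_j)<\infty$, and $d_\nu(v_j,\Xi)\to0$ for almost every $\nu$. Then some $\Xi'\in\mathcal A_0$ agrees with $\Xi$ on almost every line in almost every direction.*

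Using a measure as an additional variable in a Γ-limit is an established idea; see [FMS, CC]. Recovery profiles built from a distance function go back to Modica–Mortola and to Ambrosio–Tortorelli [AT].

## 2. Preliminaries

We use the following standard facts about $w\in BV$ [AFP, Chapter 3, especially 3.78, 3.92, 3.107, 3.108].

* **(B1)** $|Dw|$ vanishes on $\mathcal H$-null sets, and $|Dw|\llcorner R=r_w\mathcal H\llcorner R$ for rectifiable $R$. At $\mathcal H$-a.e. point, $w$ has an approximate limit or a jump. The set where the approximate limit is $0$ is $|Dw|$-null.
* **(B2)** $|D(P\circ w)|\le|Dw|$ for $1$-Lipschitz $P$. If $w$ is bounded and $z\in H^1\cap L^\infty$, then $D(zw)=z\,Dw+w\otimes\nabla z\,dx$.
* **(B3)** For scalar $w$, the measure $|Dw\cdot\nu|$ is the integral over $y\in\nu^\perp$ of $|Dw_y|$, and likewise for the non-jump parts. For a.e. $y$, $r_{w_y}=(r_w)_y$. The precise representative of an $H^1$ function restricts to a continuous $H^1$ function on a.e. line parallel to $\nu$.

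Since $\mathcal H(\partial\Omega)<\infty$, almost every $\Omega_y$ is a finite union of intervals.

Bounded $M_{\varepsilon_j}(v_j)$ forces $v_j\to1$ in measure. The Modica–Mortola inequality gives
$$L(u,v):=\int\alpha(v)\,d|Du|+M(\mu_v)\le E_\varepsilon(u,v).$$

**Proof of (1).** Let $\bar\mu$ be the projection of $\sqrt F\mu$ to $\overline\Omega$. Disintegrate $\sqrt F\mu=\bar\mu\otimes\gamma_x$ with probability measures $\gamma_x$. For rectifiable $R\subset\Omega$, let $f_R$ be the density of the absolutely continuous part of $\bar\mu$ with respect to the σ-finite measure $\mathcal H\llcorner R$.

The quantity $\int_Rf_R\,d\mathcal H$ is bounded and increases with $R$. It is therefore maximized by the union $\Sigma$ of a maximizing sequence. Then $f_R=0$ a.e. on $R\setminus\Sigma$ for every $R$, and $\mu_x=f_\Sigma(x)F^{-1/2}\gamma_x$ satisfies (1). The family $\mu_x$ is unique $\mathcal H$-a.e. We choose $f_\Sigma$ finite everywhere, so that each $\Xi_\omega(x)$ is bounded. ∎

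**Proof of (2).** For $t\neq1$ put
$$\theta(x,t)=\max\{c\in[0,1]:\mu_x\ge2c\,ds\text{ on }\langle1,t\rangle\},\qquad\theta(x,\pm\infty)=0.$$
Let $\Psi$ be the countable family of nonnegative trapezoidal functions with rational nodes and integral $1$. Approximating indicators of intervals gives
$$\theta(x,t)=\min\Big\{1,\ \tfrac12\inf\Big\{\int\psi\,d\mu_x:\psi\in\Psi,\ \operatorname{spt}\psi\subset\langle1,t\rangle\Big\}\Big\}.\tag{3}$$
Hence $\theta$ is Borel. It is monotone on each side of $t=1$. Applying its definition at rational $t$ and using monotonicity, we get
$$2\theta(x,t)\,dt\le\mu_x.\tag{4}$$

A point $t<1$ lies in $\Xi_\omega(x)$ exactly when $\theta(x,t)\ge\omega$. A point $t>1$ does so exactly when $\theta(x,t)\ge1-\omega$. Thus $\xi^\pm_\omega(x)$ is jointly Borel, and
$$\int_0^1\mu_{\Xi_\omega}\,d\omega=\mathcal H\otimes2\theta\,dt\le\mu .$$
The identity in (2) follows from Fubini's theorem, applied first to $u^n$. ∎

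For $0<\lambda<\alpha(1)$, let $(t^-_\lambda,t^+_\lambda)$ be the component of $\{\alpha>\lambda\}$ that contains $1$. Then $\min_{\Xi_\omega(x)}\alpha>\lambda$ exactly when $\theta(x,t^-_\lambda)<\omega<1-\theta(x,t^+_\lambda)$. Therefore
$$a_\mu(x)=\int_0^{\alpha(1)}\big(1-\theta(x,t^-_\lambda)-\theta(x,t^+_\lambda)\big)_+\,d\lambda.\tag{5}$$

## 3. Compactness and the lower bound

**Proposition 5.** *Suppose $v_j\to1$ in measure and $\sup_jL(u_j,v_j)<\infty$. Then $(\mu_{v_j})$ is relatively compact. If $(u_j)$ is uniformly integrable, it is relatively compact in $L^1$.*

*If $u_j\to u$ in $L^1$ and $\mu_{v_j}\to\mu$, then $u\in\mathcal G$, $M(\mu)\le\liminf M(\mu_{v_j})$, and*
$$\int_Ua_\mu\,d|Du|\le\liminf_j\int_U\alpha(v_j)\,d|Du_j|\qquad\text{for every open }U\subset\Omega.\tag{6}$$

*Proof.* The assertions about $\mu_{v_j}$ and $M$ hold because $\sqrt F$ is continuous and positive on $X$.

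*Step 1: a cut-off.* Fix $\lambda\in(0,\alpha(1))$. Choose $\psi^\pm\in\Psi$ supported in $\langle1,t^\pm_\lambda\rangle$; if $t^\pm_\lambda$ is infinite, take $\psi^\pm=0$ instead. Put
$$\psi=\psi^++\psi^-,\qquad \phi(t)=1-\Big|\int_1^t\psi\Big| .$$
Then $\phi(1)=1$, $0\le\phi\le1_{\{\alpha>\lambda\}}$ and $|\phi'|=\psi$. By (B2), every $w\in BV$ with $|w|\le\delta$ satisfies
$$|D(\phi(v_j)w)|\le|Dw|\llcorner\{\alpha(v_j)>\lambda\}+\delta\,\psi(v_j)|\nabla v_j|\,dx.\tag{7}$$

Take $w=u_j^n$. Since $\psi\le C\sqrt F$, the sequence $\phi(v_j)u_j^n$ is bounded in $BV$. Its difference from $u^n_j$ tends to $0$ in $L^1$. Hence $(u_j^n)_j$ is relatively compact in $L^1$, with limits in $BV$. This proves the compactness assertion and shows that $u\in\mathcal G$.

It suffices to prove (6) for truncations, so we now assume $u_j,u\in BV$.

*Step 2: a density estimate.* Let $\tau_j=|Du_j|\llcorner\{\alpha(v_j)>\lambda\}$. Pass to a subsequence that realizes $\liminf\tau_j(U)$ and converges weakly* in $\Omega$ to a measure $\tau$. Note that $\tau$ does not depend on $\psi$. Let $\mu^\psi$ be the projection of $\psi(t)\mu$, restricted to $\Omega$.

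Let $B=B_\delta(c)\subset\mathbb R^m$ be an open ball with rational centre and radius, and let $P$ be the nearest-point projection onto $\overline B$. Apply (7) to $w=P\circ u_j-c$. Lower semicontinuity of the total variation gives
$$|D(P\circ u)|\le\tau+\delta\mu^\psi .$$

Let $A_B$ be the set of points where the approximate limit of $u$, or both of its jump values, lie in $B$. On $A_B$ the function $u-P\circ u$ has approximate limit $0$. By (B1), $Du=D(P\circ u)$ on $A_B$. Taking densities of the absolutely continuous parts,
$$1\le\frac{d\tau}{d|Du|}+\delta\,\frac{d\mu^\psi}{d|Du|}\qquad|Du|\text{-a.e. on }A_B .$$

There are only countably many balls $B$. For $|Du|$-a.e. $x$, the infimum of the radii of those with $x\in A_B$ is $r_u(x)/2$. Hence $d\tau/d|Du|\ge1$ a.e. outside $J_u$. On $J_u$, (1) gives $d\mu^\psi/d|Du|=r_u^{-1}\int\psi\,d\mu_x$, and so
$$\frac{d\tau}{d|Du|}\ge1-\frac12\int\psi^-\,d\mu_x-\frac12\int\psi^+\,d\mu_x .$$

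Optimize over the countably many choices of $\psi^\pm$, using (3) and $\tau\ge0$. This yields
$$\liminf_j\tau_j(U)\ge\tau(U)\ge\int_U\big(1-\theta(x,t_\lambda^-)-\theta(x,t_\lambda^+)\big)_+\,d|Du| .$$
Integrate over $\lambda\in(0,\alpha(1))$. The layer-cake formula, Fatou's lemma and (5) give (6). ∎

**Lemma 6.** *Let $N=1$. Suppose $v_j\to1$ in measure, $\sup_j M(\mu_{v_j})<\infty$ and $\mu_{v_j}\to\mu$. Then $\mu$ is admissible, and the graphs of $v_j$ converge in Hausdorff distance to $(\overline\Omega\times\{1\})\cup\operatorname{spt}\mu$.*

*Proof.* The functions $G(v_j)$ have uniformly bounded variation and tend to $0$ in measure. Hence the $v_j$ are uniformly bounded. Every subsequence has a further subsequence along which the graphs converge to a compact set $\Gamma$ and, at each endpoint of $\Omega$, either always $v_j\ge1$ or always $v_j\le1$. Clearly $\Gamma\supset(\overline\Omega\times\{1\})\cup\operatorname{spt}\mu$.

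Let $(x,t)\in\Gamma$ with $t\ne1$, and choose $x_j$ with $(x_j,v_j(x_j))\to(x,t)$. If $x\in\Omega$, there are points on both sides of $x_j$ that tend to $x$ and at which $v_j$ tends to $1$. The area formula $\int\varphi\,d\mu_v=\int\sum_{v(z)=s}\varphi(z,s)\,ds$ then gives
$$\mu\ge\delta_x\otimes2\,ds\llcorner\langle1,t\rangle .$$
If $x\in\partial\Omega$, the same holds with factor $1$. It holds with factor $2$ when $t$ is on the side of $1$ opposite to the values $v_j(x)$.

In all cases $(x,t)\in\operatorname{spt}\mu$ and $x$ is an atom of $\bar\mu$. This identifies $\Gamma$. There are only countably many such $x$, and the inequalities above show that $\mu$ is admissible. ∎

Proposition 5 and Lemma 6 prove parts 1, 2 and 5 of Theorem 1.

*Lower bound in part 4.* Up to an $\mathcal H$-null set, $J$ is a countable disjoint union of Borel sets $J_i\subset J_{w_i}$, where each $w_i\in BV$ is a characteristic function. Apply (6) with $u_j=w_i$ and with the weight $\min\{\alpha,\alpha(1)\}$, which has the same $a_\mu$. Since $U$ is arbitrary, every weak* cluster point of $\min\{\alpha(v_j),\alpha(1)\}$ in $L^\infty(|Dw_i|)$ is at least $a_\mu$. Thus
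$$\liminf_j\int_{J_i}\alpha(v_j)\,d\kappa\ge\int_{J_i}a_\mu\,d\kappa .$$
Summing over $i$ gives the lower bound.

## 4. Recovery sequences

Fix a finite measure $\kappa$ on $\Omega$ that vanishes on $\mathcal H$-null sets. Define
$$S(\mu)=\inf\Big\{\limsup_{\varepsilon\to0}\Big(M_\varepsilon(v_\varepsilon)+\int\alpha(v_\varepsilon)\,d\kappa\Big):v_\varepsilon\text{ Lipschitz},\ \mu_{v_\varepsilon}\to\mu\Big\}.$$
By metrizability and the usual diagonal argument, $S$ is lower semicontinuous and a finite infimum is attained. We will prove
$$S(\mu)\le M(\mu)+\int a_\mu\,d\kappa\qquad\text{for admissible }\mu.\tag{8}$$
This completes part 4. With $\kappa=|Du|$ it gives part 3 for $u\in BV$. For $u\in\mathcal G$, use $u^n\to u$, the inequality $\mathcal E(u^n,\mu)\le\mathcal E(u,\mu)$, and a diagonal argument.

A *path* is a finite list of real numbers $(t_0,\dots,t_l)$ with $t_l=1$. Its length measure is $\ell=\sum_idt\llcorner\langle t_{i-1},t_i\rangle$. For $\eta>0$, its *profile* $q:[0,\infty)\to\mathbb R$ runs through $t_0,\dots,t_l$ with speed $\sqrt{F(q)+\eta}$ and then stays at $1$. The profile is piecewise $C^1$ and satisfies
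$$q_\#(|q'|\,ds)=\ell,\qquad\frac12\int_0^\infty\big(q'^2+F(q)\big)\,ds\le\int\sqrt{F+\eta}\,d\ell.\tag{9}$$

### 4.1 The case $N\ge2$

A *patch* is a compact subset of $\Omega$ that is a Lipschitz image of a bounded subset of $\mathbb R^{N-1}$. Compact subsets and finite unions of patches are patches. Every rectifiable subset of $\Omega$ of finite measure can be approximated in measure from inside by patches.

The Minkowski content of a patch $K$ equals its measure [Fe, 3.2.39]:
$$\frac{|\{\operatorname{dist}(\cdot,K)<\rho\}|}{2\rho}\to\mathcal H(K)\qquad(\rho\to0).$$
Apply this also to the intersections of $K$ with closed neighbourhoods of closed sets. The portmanteau theorem then shows that $(2\rho)^{-1}1_{\{\operatorname{dist}(\cdot,K)<\rho\}}\,dx$ converges weakly to $\mathcal H\llcorner K$. By approximation with step functions,
$$\frac1\varepsilon\int f(x)\,h\Big(\frac{\operatorname{dist}(x,K)}\varepsilon\Big)dx\to2\int_Kf\,d\mathcal H\int_0^\infty h\,ds\tag{10}$$
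for continuous $f$ and piecewise continuous, compactly supported $h$.

Put $\beta=\alpha(1)-\alpha$.

*Step 1: finitely many patches.* Let $K_1,\dots,K_n$ be disjoint patches. To each $K_i$ assign a path starting at $\xi_i$, with length measure $\ell_i$ and profile $q_i$. We claim that $\mu=\sum_i2\mathcal H\llcorner K_i\otimes\ell_i$ satisfies
$$S(\mu)\le M(\mu)+\alpha(1)\kappa(\Omega)-\sum_i\beta(\xi_i)\,\kappa(K_i).\tag{11}$$

Take
$$v_\varepsilon=1+\sum_i\big(q_i(\operatorname{dist}(\cdot,K_i)/\varepsilon)-1\big).$$
For small $\varepsilon$ the summands have disjoint supports in $\Omega$. The distance functions have gradients of length one a.e. Hence (9) and (10) give $\mu_{v_\varepsilon}\to\mu$ and $\lim M_\varepsilon(v_\varepsilon)\le\int\sqrt{F+\eta}\,d\mu$.

The functions $v_\varepsilon$ are uniformly bounded, equal $\xi_i$ on $K_i$, and tend to $1$ pointwise elsewhere. Dominated convergence, followed by $\eta\to0$, proves (11).

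*Step 2: adding an arbitrary measure.* We claim that (11) remains true for $\mu=\sum_i2\mathcal H\llcorner K_i\otimes\ell_i+\mu'$, for any $\mu'\ge0$ with $M(\mu')<\infty$.

The measure $\mu'$ can be approximated, with convergence of $M$, by finite sums of atoms $c\,\delta_{(y,t)}$ with distinct $y\in\Omega\setminus\bigcup K_i$. By lower semicontinuity of $S$, it suffices to treat such sums.

For each atom, let $D_h$ be a closed $(N-1)$-dimensional disc with centre $y$ and radius $1/h$. Assign to it the path
$$(1,\ t,\ t+\delta_h,\ t,\ \dots,\ t+\delta_h,\ t,\ 1)$$
with $n_h$ oscillations, where $\delta_h\to0$ and $4n_h\delta_h\mathcal H(D_h)=c$. Since $N\ge2$, we have $\mathcal H(D_h)\to0$. So the associated measures converge to $c\,\delta_{(y,t)}$, with convergence of $M$. These paths start at $1$, and $\beta(1)=0$. Apply Step 1 and let $h\to\infty$.

*Step 3: mixtures.* Let $R\subset\Omega$ be rectifiable with $\mathcal H(R)<\infty$. Let $p_1,\dots,p_n\ge0$ be Borel functions on $R$ with $\sum p_i\le1$. Suppose $M(\mu)<\infty$ and
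$$\mu':=\mu-\sum_i2p_i\,\mathcal H\llcorner R\otimes dt\llcorner\langle1,\xi_i\rangle\ge0 .$$
We claim that
$$S(\mu)\le M(\mu)+\alpha(1)\kappa(\Omega)-\sum_i\beta(\xi_i)\int_Rp_i\,d\kappa.\tag{12}$$

The measure $\mathcal H\llcorner R$ has no atoms. In each cube $Q$ of a grid of mesh $1/h$, choose disjoint subsets of $R\cap Q$ with measures $\int_{R\cap Q}p_i\,d\mathcal H$. For each $i$, take the union over $Q$ and shrink it to a patch $K_i^h$, losing measure at most $1/h$. Then $1_{K_i^h}\to p_i$ weakly* in $L^\infty(\mathcal H\llcorner R)$. Since $\kappa\llcorner R\ll\mathcal H\llcorner R$, we get $\kappa(K_i^h)\to\int_Rp_i\,d\kappa$. Apply Step 2 with the paths $(\xi_i,1)$ and let $h\to\infty$.

*Step 4: the optimal mixture.* Fix $n$ and a Borel set $R\subset\Sigma$ of finite measure. For $1\le i<n$ put
$$\lambda_i=\frac{i\,\alpha(1)}n,\qquad t_i^\pm=t^\pm_{\lambda_i},\qquad \theta_i^\pm=\theta(\cdot,t_i^\pm),\qquad s_i=\min\{1,\theta_i^-+\theta_i^+\}.$$
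Let $\theta_0^\pm=s_0=0$. The functions $\theta_i^\pm$ and $s_i$ are nondecreasing in $i$, and $s_i-s_{i-1}$ is at most the increment of $\theta_i^-+\theta_i^+$. Splitting it proportionally, we obtain Borel functions $p_i^\pm$ with
$$0\le p_i^\pm\le\theta_i^\pm-\theta_{i-1}^\pm,\qquad p_i^-+p_i^+=s_i-s_{i-1}.$$
Their total sum is $s_{n-1}\le1$. If $t_i^\pm$ is infinite, then $p_i^\pm=0$ and we omit that term.

For $t<1$, telescoping and monotonicity give $\sum_{i:\,t_i^-<t}p_i^-\le\theta(\cdot,t)$. The analogous inequality holds for $t>1$. By (4), Step 3 therefore applies with the values $t_i^\pm$ and the weights $p_i^\pm$.

Since $\alpha(t_i^\pm)=\lambda_i$, summation by parts and (5) give
$$\sum_{i,\pm}\beta(t_i^\pm)\,p_i^\pm=\frac{\alpha(1)}n\sum_{i=1}^{n-1}s_i\ge\alpha(1)-a_\mu-\frac{\alpha(1)}n .$$
Insert this into (12), then let $n\to\infty$ and $R\uparrow\Sigma$. Since $a_\mu=\alpha(1)$ outside $\Sigma$, we obtain (8).

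### 4.2 The case $N=1$

Write $\{1\}\cup\operatorname{spt}\mu_i=[\xi_i^-,\xi_i^+]$. At an interior point $x_i$, the value $a_\mu(x_i)$ is the minimum of $\alpha$ on this interval. By lower semicontinuity of $S$ and dominated convergence, we may assume that there are finitely many $x_i$.

At an interior point, take the path $(1,\xi_i^-,\xi_i^+,1)$. At a boundary point, take $(\xi_i^-,\xi_i^+,1)$ or $(\xi_i^+,\xi_i^-,1)$, starting on the side where the factor $1$ is allowed. By admissibility, the length measure of this path is at most $\mu_i$.

Approximate the remainder by finitely many atoms. Approximate each atom by small oscillations inserted in the path and staying in $[\xi_i^-,\xi_i^+]$. Both approximations can be made with convergence of $M$, and neither changes $a_\mu$. So we may assume that $\mu_i$ is the length measure of a path, with profile $q_i$.

Near an interior $x_i$, put $v_\varepsilon(x)=q_i(b_i+(x-x_i)/\varepsilon)$, where $q_i(b_i)$ minimizes $\alpha$ on $[\xi_i^-,\xi_i^+]$ and $q_i$ is extended by $1$ to negative arguments. Near a boundary $x_i$, put $v_\varepsilon(x)=q_i(|x-x_i|/\varepsilon)$. Elsewhere put $v_\varepsilon=1$. Then (9), dominated convergence and $\eta\to0$ give (8). This completes the proof of Theorem 1. ∎

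**Proof of Corollary 2.** By (4), $\int_0^1G(\xi_\omega^\pm(x))\,d\omega<\infty$. Hence the mean $\Xi$ of an admissible $\mu$ is finite and belongs to $\mathcal A_0$. The function $(\xi^-,\xi^+)\mapsto\min_{[\xi^-,\xi^+]}\alpha$ is convex when $\alpha$ is. By Jensen's inequality and (2), $E_0(u,\Xi)\le\mathcal E(u,\mu)$. Compactness and the lower bound now follow from Theorem 1. If $E_0(u,\Xi)<\infty$, apply part 3 of that theorem to $\mu_\Xi$, whose mean is $\Xi$. ∎

## 5. Proof of Theorem 3

By coercivity of $G$, the nondecreasing function $k$ is left-continuous on $(0,\infty]$. Hence $T(u^n)\uparrow T(u)$.

**Lemma 7.** *Assume (U). Let $u_j\to u\in\mathcal G$ in $L^1$ and $v_j\to1$ in measure. Then $\liminf L(u_j,v_j)\ge T(u)$. If $L(u_j,v_j)\to T(u)<\infty$, then $\mu_{v_j}\to\mu_{\Xi_u}$.*

*Proof.* By (B1),
$$E_0(u,\Xi)=\alpha(1)|Du|(\Omega\setminus J_u)+\int\Big(r_u\min_\Xi\alpha+2G(\xi^-)+2G(\xi^+)\Big)d\mathcal H .$$
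Let $\xi$ minimize $\alpha$ on $\Xi(x)$. Then $G(\xi^-)+G(\xi^+)\ge G(\xi)$, with equality only if $\Xi(x)$ has endpoints $1$ and $\xi$. So $E_0(u,\Xi)\ge T(u)$. When $T(u)<\infty$, equality holds exactly for $\Xi=\Xi_u$.

By Proposition 5 and (2), along any subsequence on which $L$ is bounded and $\mu_{v_j}\to\mu$,
$$\liminf L(u_j,v_j)\ge\int_0^1E_0(u,\Xi_\omega)\,d\omega+M(\mu^{\rm def})\ge T(u).$$
Equality forces $\mu^{\rm def}=0$ and $\Xi_\omega=\Xi_u$ for a.e. $\omega$. Hence $\mu=\mu_{\Xi_u}$. ∎

**Part (a).** Since $L\le E_\varepsilon$, Lemma 7 gives $L(u_j,v_j)\to T(u)$ and $\mu_{v_j}\to\mu_{\Xi_u}$.

For a direction $\nu$, consider the one-dimensional energies on $\Omega_y$,
$$e_j(y)=L((u_j)_y,(v_j)_y),\qquad e(y)=T(u_y).$$
Put $\Phi_j(\nu)=\int e_j\,dy$ and $\Phi(\nu)=\int e\,dy$. For $BV$ functions, (B3) and the area formula give
$$\Phi_j(\nu)=\int\alpha(v_j)\,d|Du_j\cdot\nu|+\int\sqrt{F(v_j)}\,|\nabla v_j\cdot\nu|\,dx,$$
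$$\Phi(\nu)=\alpha(1)|Du\cdot\nu|(\Omega\setminus J_u)+\int_{J_u}k(r_u)\,|n_u\cdot\nu|\,d\mathcal H,$$
where $n_u$ is the normal to $J_u$. For functions in $\mathcal G$, take increasing limits over truncations.

It follows that $\Phi_j$ and $\Phi$ are restrictions to the sphere of uniformly bounded seminorms, so they are equi-Lipschitz. Their spherical means are $c_NL(u_j,v_j)$ and $c_NT(u)$, where $c_N$ is the mean of $|\nu_1|$.

Fix $\nu$. Every subsequence has a further subsequence such that, for a.e. $y$, $(u_j)_y\to u_y$ in $L^1$ and $(v_j)_y\to1$ in measure. Along it, Lemma 7 on each component of $\Omega_y$ gives
$$\liminf_j e_j(y)\ge e(y).\tag{13}$$
By Fatou's lemma, $\liminf\Phi_j(\nu)\ge\Phi(\nu)$ for the whole sequence and every $\nu$. Any uniform cluster point of $(\Phi_j)$ is thus at least $\Phi$ and has the same mean. By continuity it equals $\Phi$. The Arzelà–Ascoli theorem now gives $\Phi_j(\nu)\to\Phi(\nu)$ for **every** $\nu$.

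Return to a fixed $\nu$ and a subsequence as above. By (13) and dominated convergence, $\int(e-e_j)_+\,dy\to0$. Since also $\int e_j\,dy\to\int e\,dy$, we get $e_j\to e$ in $L^1$. After a further extraction, $e_j(y)\to e(y)<\infty$ for a.e. $y$.

For such $y$, the energies converge on each of the finitely many components of $\Omega_y$, because the lower bound holds on each. Lemmas 7 and 6 show that the graphs of $(v_j)_y$ converge in Hausdorff distance to the graph of $\Xi_{u_y}$. By (B3), $\Xi_{u_y}=(\Xi_u)_y$. Dominated convergence gives $d_\nu(v_j,\Xi_u)\to0$ along this subsequence. The initial subsequence was arbitrary, so the whole sequence converges.

**Part (b).** Comparison with $(u,v)=(0,1)$ bounds the energies and $\|u_j\|_2$. By Theorem 1, along a subsequence $\mu_{v_j}\to\mu$, and $u_j\to u$ in $L^1$ and weakly in $L^2$.

Let $I_0$ be the infimum of $E_0(w,\Xi)+\Lambda\|w-g\|_2^2$. Applying part 3 of Theorem 1 to the pairs $(w^n,\mu_\Xi)$ gives
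$$\limsup_j\big(E_{\varepsilon_j}(u_j,v_j)+\Lambda\|u_j-g\|_2^2\big)\le I_0 .$$
By (2), the corresponding lower limit is at least
$$\int_0^1\big(E_0(u,\Xi_\omega)+\Lambda\|u-g\|_2^2\big)\,d\omega+M(\mu^{\rm def})\ge I_0 .$$
Thus $\mu^{\rm def}=0$ and almost every $(u,\Xi_\omega)$ is a minimizer. The two lower semicontinuous terms must converge separately, so $u_j\to u$ in $L^2$. Under (U), minimality gives $\mathcal E(u,\mu)=\min_\Xi E_0(u,\Xi)=T(u)$, and part (a) applies when $m=1$. ∎

## 6. Proof of Theorem 4

**Part (a).** A dilation only rescales $\varepsilon$ and multiplies all energies by a constant. So we may assume $Q=[0,1]^{N-1}\times\{0\}\subset\Omega$. For $j\ge1$ let
$$K_j=\{x\in Q:\sin(2^j\pi x_1)\ge0\}.$$
Then $\mathcal H(K_j)=1/2$, and $\mathcal H(K_j\setminus K_l)=1/4$ for $j\ne l$.

Let $q_j$ be the profile of the path $(0,1)$ with $\eta=1/j$, and put $v_j=q_j(\operatorname{dist}(\cdot,K_j)/\varepsilon_j)$. By (9) and (10), we can choose $\varepsilon_j\to0$ so that $\limsup M_{\varepsilon_j}(v_j)\le G(0)$ and $v_j=1$ outside the $4^{-j}$-neighbourhood of $K_j$.

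Let $\nu_N\ne0$. The lines parallel to $\nu$ that meet $K_j$ but not $K_l$ have measure $|\nu_N|/4$. The set $K_l$ is a union of $O(2^l)$ boxes. Hence the lines that meet its $4^{-l}$-neighbourhood but not $K_l$ itself have measure $O(2^{-l})$. On the remaining lines, $v_j$ takes the value $0$ while $v_l\equiv1$. Therefore
$$d_\nu(v_j,v_l)\ge|\nu_N|/4-O(2^{-l})\qquad(j\neq l).$$

**Part (b).** Use the same sequence. Now $G(0)=1/2$, $\alpha(0)=0$ and $\alpha(1)=1$. The functions $\alpha(v_j)$ tend to $1$ pointwise outside $Q$, and to $1/2$ weakly* in $L^\infty(\mathcal H\llcorner Q)$. So a map $\Xi$ as in the statement would satisfy
$$E_0(u,\Xi)\le|Du|(\Omega)-\tfrac12|Du|(Q)+\tfrac12\qquad\text{for all }u\in BV.$$
Taking $u=0$ gives
$$\int\big((\xi^--1)^2+(\xi^+-1)^2\big)\,d\mathcal H\le\tfrac12.\tag{14}$$

Put $b=1-\min_\Xi\alpha$. Replacing $u$ by $su$ and letting $s\to\infty$ gives $\int b\,d|Du|\ge\frac12|Du|(Q)$. Let $u$ be the indicator of a small half-ball $B_\rho(z)\cap\{x_N>0\}$, with $z$ in the relative interior of $Q$. For all but countably many $\rho$, the function $b$ vanishes $\mathcal H$-a.e. on $\partial B_\rho(z)$. Lebesgue differentiation then gives $b\ge1/2$ a.e. on $Q$.

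Since $b\le\max_\pm(\xi^\pm-1)^4$, the integrand in (14) is at least $2^{-1/2}$ a.e. on $Q$. This contradicts (14).

**Part (c).** We use the classical four-corner Cantor set. Let
$$C_0=\Big\{\sum_{i\ge1}a_i4^{-i}:a_i\in\{0,3\}\Big\},\qquad C=C_0\times C_0\times[0,1]^{N-2}.$$
It has the following properties.

* It is covered by $4^{n(N-1)}$ cubes of side $4^{-n}$. Hence $\mathcal H(C)<\infty$ and $|\{\operatorname{dist}(\cdot,C)<\varepsilon\}|=O(\varepsilon)$.
* Its projections along all coordinate directions are null. By the area formula, $\mathcal H(C\cap R)=0$ for every rectifiable $R$.
* Since $C_0+2C_0=[0,3]$, its projection along $(2,-1,0,\dots,0)$ has positive measure.

Move $C$ by a similarity so that $C\subset\Omega$ and $|\pi_{\nu_0}C|>0$. The functions $v_\varepsilon=\min\{1,\operatorname{dist}(\cdot,C)/\varepsilon\}$ have bounded energy. Let $\Xi=[0,1]$ on $C$ and $\Xi=\{1\}$ elsewhere.

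In any direction, almost every line meets $C$ in a finite set. On such a line, $v_\varepsilon$ vanishes on that set and eventually equals $1$ outside any given neighbourhood of it. Thus $d_\nu(v_\varepsilon,\Xi)\to0$ for every $\nu$.

Suppose $d_{\nu_0}(\Xi,\Xi')=0$, where $\Xi'=\{1\}$ outside a rectifiable set $R$. Then $|\pi_{\nu_0}(C\setminus R)|=0$. Together with $\mathcal H(C\cap R)=0$, this contradicts $|\pi_{\nu_0}C|>0$.

**Part (d).** Let $\mathcal I_\infty$ be the measure obtained by Carathéodory's construction from the set function $B\mapsto\operatorname{ess\,sup}_\nu|\pi_\nu B|$ on Borel sets. We use the theorem of Mickle and Federer ([Fe, 3.3.14]; see also [Ta, Theorem 1.1]):

> If $A$ is Borel and $\mathcal I_\infty(A)<\infty$, there is a rectifiable set $R$ with $\mathcal I_\infty(A\setminus R)=0$. In particular, $|\pi_\nu(A\setminus R)|=0$ for a.e. $\nu$.

Pass to a subsequence such that $\sqrt{F(v_j)}\,|\nabla v_j|\,dx$ converges weakly* on $\overline\Omega$ to a finite measure $\rho$. For $\delta>0$ put
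$$A_\delta=\{x:\Xi(x)\not\subset[1-\delta,1+\delta]\},\qquad c_\delta=\min_\pm G(1\pm\delta)>0 .$$
The set $A_\delta$ is Borel.

Fix $\nu$ with $d_\nu(v_j,\Xi)\to0$. Along a further subsequence, for a.e. $y$, the graphs of $(v_j)_y$ converge to that of $\Xi_y$ and $(v_j)_y\to1$ in measure. By Fatou's lemma, also $\liminf_jM(\mu_{(v_j)_y})<\infty$ for a.e. $y$. Lemma 6 shows that on these lines all values of $\Xi$ are intervals containing $1$.

Let $U\subset\Omega$ be open. If one of these lines meets $A_\delta\cap U$, the variation of $G(v_j)_y$ on $U_y$ has lower limit at least $c_\delta$. Fatou's lemma gives
$$c_\delta\,|\pi_\nu(A_\delta\cap U)|\le\rho(\overline U).$$
Exhaust open sets from inside and use outer regularity of $\rho$. We obtain
$$c_\delta\,|\pi_\nu B|\le\rho(B)\qquad\text{for every Borel }B\subset A_\delta .$$

The measure $\rho$ does not depend on $\nu$. Partitioning $A_\delta$ into small Borel sets therefore gives $\mathcal I_\infty(A_\delta)\le\rho(\Omega)/c_\delta$. Apply the quoted theorem to each $A_{1/n}$, and let $R$ be the union of the resulting rectifiable sets. Define $\Xi'(x)$ as the convex hull of $\Xi(x)\cup\{1\}$ for $x\in R\cap\Omega$, and as $\{1\}$ elsewhere. Then $\Xi'\in\mathcal A_0$, and $\Xi'=\Xi$ on almost every line in almost every direction. ∎
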